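\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{Infinitely many epochs in the quench dynamics of a Bloch state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{A particle occupies a Bloch state of a tight binding ring of $N$ sites, and the potential of one site is suddenly changed. Zhang and Yang [EPL, \textbf{116} (2016) 10008] found that the local density then jumps between plateaus, and described this with a fictitious linear model. We treat the actual lattice model rigorously and \emph{at all times}. Their formula is proved, with the exact leading term of its error, for $t\ll N^2$, and for $t\ll N^3$ at the band centre. The plateaus turn out to be only the first of \emph{infinitely many epochs}. Away from the band centre, for observation times between $N^m$ and $N^{m+1}$, the relative phases of the eigenstates are distributed as a uniformly random polynomial of degree $m$. Every epoch has its own statistics, and independent phases emerge only beyond all powers of $N$. From the second epoch on, the limiting trace of the local density has neither jumps nor plateaus.}

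\begin{document}
\maketitle

\section{Introduction}

A quantum system with a discrete spectrum can behave very differently on different time scales. The standard example is a wave packet on a weakly anharmonic ladder of levels. Successive terms in the Taylor expansion of the spectrum give it a classical period, a revival time, a superrevival time, and so on \cite{averbukh,bluhm,leichtle,robinett}. For a discontinuous initial state, the quadratic term produces steps at rational times and fractals at irrational ones \cite{berryklein,berry}. At the other extreme of an infinite observation time, one usually replaces the phases of the eigenstates by independent random variables \cite{venuti,mark}. This requires the absence of integer relations among the energies. For a concrete Hamiltonian that property is mostly assumed, and it does not tell how long one has to wait.

A simple scenario in which the whole passage can be followed was introduced by Zhang and Yang. A Bloch state on a ring is quenched by a single-site potential. Its survival probability shows cusps \cite{zy1}, and its local density jumps between plateaus \cite{zy2}. Both effects were explained by a fictitious model with two infinite linear branches, which was justified by comparison with numerics. The patterns were stated to persist forever, although poorly shaped plateaus were also noticed at large times \cite{zy2}.

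The fictitious model was later diagonalized \cite{yz} and generalized \cite{wz}. Zhang and Liu \cite{zl} applied it to a Fermi sea. They pointed out the role of the bound state, and argued that the approximation improves with $N$ and is best at the band centre. The ring with one defect is itself solvable by the classical method of ref.~\cite{koster}, and exact formulas for a localized initial state were given recently \cite{agg,roy}. To our knowledge, however, no error bound for the plateau formula is available, and it is not known what comes after the plateaus.

Here we answer both questions. We derive an approximation whose error is small uniformly in time, and obtain from it the plateau formula together with its sharp range of validity. We then determine the statistics of the state in each of the infinitely many epochs that follow. The idea of reading time scales off a Taylor expansion is taken from the theory of revivals. What is new is the uniform control of the lattice dynamics, the limit law in every epoch, and the proof that these laws are all different.

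\section{The plateaus and their successors}

We keep the setting of ref.~\cite{zy2}. The Hamiltonian after the quench is ($\hbar=1$, $|N\rangle=|0\rangle$)
\begin{equation}
\hat H=-\sum_{l=0}^{N-1}\big(|l\rangle\langle l+1|+\text{h.c.}\big)+U|0\rangle\langle 0|,
\end{equation}
with $U\neq0$ fixed. The initial state is $\langle l|k_i\rangle=e^{iq_il}/\sqrt N$, where $q_i=\delta k_i$ and $\delta=2\pi/N$. Its energy is $\varepsilon_i=\varepsilon(q_i)$, with $\varepsilon(q)=-2\cos q$. We assume $q_0\le q_i\le\pi-q_0$ for some fixed $q_0>0$. The positive constants $C$ and $c$ depend only on $U$ and $q_0$, unless other parameters have been fixed too, and $N$ is always sufficiently large.

The group velocity, the level spacing and the Heisenberg time are $v=2\sin q_i$, $\Delta=v\delta$ and $T=N/v$. The phase shift of the defect, in units of $\pi$, is
\begin{equation}
a(q)=\frac{\operatorname{sgn}U}{2}-\frac1\pi\arctan\frac{2\sin q}{U}.
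\end{equation}
It is real analytic and satisfies $\tan\pi a=U/(2\sin q)$. We put
\begin{gather}
\alpha=a(q_i),\quad \theta=2\pi\alpha,\quad R=\sin^2\pi\alpha=\frac{U^2}{U^2+v^2},\nonumber\\
y_n=n+\alpha,\qquad c_n=\frac{\sin\pi\alpha}{\pi y_n}\qquad(n\in\mathbb Z).
\end{gather}
Note that $|y_n|\ge|\alpha|\ge c$ and $\sum_nc_n^2=1$.

The quantity of interest is
\begin{equation}
Z_l(t)=\sqrt N\,e^{i\varepsilon_it}\langle l|\Psi(t)\rangle,\qquad 0\le l<N,
\end{equation}
whose modulus squared is $N$ times the local density. The central result of ref.~\cite{zy2} is the prediction that $Z$ is close to
\begin{align}\label{zy}
Z^0_l(t)={}&i\sin q_il+\tfrac12e^{iq_il+i\theta\lfloor (l-vt)/N\rfloor}\nonumber\\
&+\tfrac12e^{-iq_il+i\theta\lfloor (N-l-vt)/N\rfloor}.
\end{align}
We measure errors either over the ring at a given time, or over one period at a given site:
\begin{equation}
\|X\|_x^2=\frac1N\sum_l|X_l(t)|^2,\quad
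\|X\|_t^2=\int_t^{t+T}\!|X_l(t')|^2\frac{dt'}{T}.
\end{equation}
The first is the Hilbert space norm of the state. Let $d_l=\min(l,N-l)$ be the distance from the defect.

Define $p_n$ and $\omega_n$ by
\begin{equation}\label{quant}
p_n=q_i+\delta\,[n+a(p_n)],\qquad \omega_n=\varepsilon(p_n)-\varepsilon_i .
\end{equation}
The solution is unique because $a'$ is bounded. With $M=\lfloor q_0N/4\pi\rfloor$ and $\chi_n(l)=\cos[(q_i+\delta y_n)l-\pi\alpha]$, let
\begin{equation}\label{Y}
Y_l(t)=i\sin q_il+\sum_{|n|\le M}c_n\chi_n(l)\,e^{-i\omega_nt}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{For all $t\ge0$ and all $l$,}
\begin{equation}
\|Z-Y\|_x^2\le\frac CN,\qquad \|Z-Y\|_t^2\le\frac CN+Ce^{-cd_l}.
\end{equation}

Thus the weights and the mode shapes of the fictitious model remain correct forever, and only its frequencies have to be changed. To describe the consequences as $N\to\infty$, we distinguish two cases.
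\begin{itemize}
\item[(A)] $q_i\to q_*\neq\pi/2$.
\item[(B)] $\kappa=k_i-N/4$ is fixed, so that $q_i\to q_*=\pi/2$.
\end{itemize}

\medskip\noindent\textbf{Theorem 2.} \emph{For all $t\ge0$,}
\begin{equation}\label{upper}
\|Z-Z^0\|_x^2\le\frac CN\left(1+t^{1/3}+|t\cos q_i|^{1/2}\right).
\end{equation}
\emph{The same bound holds for $\|Z-Z^0\|_t^2$, with $t+T$ in place of $t$ and with $Ce^{-cd_l}$ added. In case} (A)\emph{, for $1\ll t\ll N^2$,}
\begin{equation}\label{sharpA}
\|Z-Z^0\|_x^2=[1+o(1)]\,\frac RN\sqrt{\frac{8t\,|\cos q_i|}{\pi}} .
\end{equation}
\emph{In case} (B)\emph{, for $1\ll t\ll N^3$,}
\begin{equation}\label{sharpB}
\|Z-Z^0\|_x^2=[1+o(1)]\,\frac{2\cdot3^{1/6}\,\Gamma(2/3)}{\pi}\,\frac{R\,t^{1/3}}{N}.
\end{equation}

The last two laws hold along every sequence of times in the stated ranges. The error at $t=\tau N^2$, respectively $t=\tau N^3$, therefore stays away from zero for every sufficiently small fixed $\tau>0$. The lifetime of (\ref{zy}) is of order $N^2$ in case (A) and of order $N^3$ in case (B). Figure 1 of ref.~\cite{zy2} has $N=401$ and $k_i=100$, i.e., $\kappa=-1/4$, which accounts for the great robustness seen there.

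To go further, we observe the system at a time $t$ drawn uniformly from a window $[0,W]$. We say that the window belongs to \emph{epoch} $m$ if
\begin{equation}
\begin{array}{lll}
\text{(A)}& N^m\ll W\ll N^{m+1},& m=1,2,3,\dots,\\[2pt]
\text{(B)}& N^m\ll W\ll N^{m+2},& m=1,3,5,\dots.
\end{array}
\end{equation}
It belongs to epoch $\infty$ if $W$ outgrows every power of $N$. This includes taking $W\to\infty$ first. Let $\mathcal L_m$ be the law of the sequence
\begin{equation}\label{poly}
\varphi_n=u_0+u_1n+\dots+u_mn^m \pmod{2\pi},
\end{equation}
where the $u_j$ are independent and uniform on $[0,2\pi)$. Let $\mathcal L_\infty$ be the law of independent uniform phases.

In case (B) we assume, in the next two theorems, that the numbers
\begin{equation}\label{lambda}
\lambda_j=\frac{d^j}{dx^j}\Big[a\big(\tfrac\pi2+x\big)\cos x\Big]_{x=0},\qquad j=2,4,\dots,
\end{equation}
are irrational. We shall show that this excludes only countably many $U$, and no rational $U\neq0,\pm2$. In case (A) there is no condition on $U\neq 0$.

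\medskip\noindent\textbf{Theorem 3.} \emph{In epoch $m\le\infty$, the differences $(\omega_n-\omega_0)t$ mod $2\pi$ converge jointly in law to the differences $\varphi_n-\varphi_0$ of $\mathcal L_m$. If $a(q_*)$ is irrational, the phases $\omega_nt$ themselves converge in law to $\mathcal L_m$.}

\medskip
Together with Theorem 1, this determines the statistics of the wave function. We work out two observables. The first is
\begin{equation}
Q(t)=2[P_i(t)+P_r(t)]-1,
\end{equation}
where $P_{i,r}=|\langle\pm k_i|\Psi(t)\rangle|^2$ are the survival and reflection probabilities. The second is the trace $s\mapsto|Z_l(t+sT)|^2$, $0\le s\le1$, of the local density over one period. For the latter we choose sites with $d_l\to\infty$, $l/N\to\xi$ and $q_il\to\vartheta$ mod $2\pi$. In statements about the limit, $\alpha$, $y_n$, $c_n$ and $R$ take their values at $q_*$. Put
\begin{equation}
B_n=c_n\cos(\vartheta+2\pi\xi y_n-\pi\alpha).
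\end{equation}
We assume that the $B_n$ do not all vanish, which is automatic unless $2\xi$ is an integer.

\medskip\noindent\textbf{Theorem 4.} (i) \emph{In epoch $m$, $Q$ converges in law to $Q_m=|\sum_nc_n^2e^{-i\varphi_n}|^2$, with $\varphi$ drawn from $\mathcal L_m$. The laws of $Q_1,Q_2,\dots,Q_\infty$ are pairwise different. The $k$th moment of $Q_m$ equals that of $Q_\infty$ if $m\ge k$. For $2\le k\le10$ and for $k=12$, it is strictly larger if $m<k$.}

(ii) \emph{If $a(q_*)$ is irrational, the trace converges in law, in $L^1[0,1]$, to $\mathcal D(s)=|\mathcal Z(s)|^2$, where}
\begin{equation}\label{trace}
\mathcal Z(s)=i\sin\vartheta+\sum_nB_ne^{-i\varphi_n-2\pi iy_ns}.
\end{equation}
\emph{For $m=1$, $\mathcal D$ is a step function. For $2\le m\le\infty$, it is almost surely continuous and of unbounded variation on every interval. If $a(q_*)$ is rational, the same holds along every subsequence on which the phases converge in law, with $\varphi$ denoting their limit.}

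\medskip
Hence a typical period after the first epoch contains no jump and no plateau. Moreover, in case (A) and for the listed $k$, the time average of $Q^k$ settles to its final value on the scale $N^k$ and not earlier.

\section{Explanation}

\subsection{The exact levels}

The odd part $i\sin(q_il)/\sqrt N$ of the initial state vanishes on the defect and is stationary. The even sector has dimension $\lfloor N/2\rfloor+1$. Suppose that $f(l)=f(N-l)$ solves the free equation on the line. Its restriction to the ring is an eigenfunction of $\hat H$ if
\begin{equation}\label{match}
f(-1)-f(1)+Uf(0)=0 .
\end{equation}
For $f=\cos p(l-N/2)$ this reads $\tan(pN/2)=U/(2\sin p)$, which is (\ref{quant}). The function $p/\delta-a(p)$ is increasing and takes exactly $\lfloor N/2\rfloor$ integer values on $0<p<\pi$. The corresponding eigenfunctions are
\begin{equation}\label{fn}
f_n(l)=\cos[p_nl-\pi a(p_n)],\quad \|f_n\|_x^2=\frac{1-\delta a'(p_n)}2 .
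\end{equation}
The norm follows from a geometric sum and the identity
\begin{equation}\label{aprime}
a'(p)=-\frac{\cot p\,\sin2\pi a(p)}{2\pi}.
\end{equation}

The one remaining even state is $f=z^l+z^{N-l}$, with $(z-z^{-1})(1-z^N)=U(1+z^N)$. For large $N$ this equation has a real solution near the root of $z-z^{-1}=U$ in $(-1,1)$. This is the bound state. Its energy lies outside $[-2,2]$, and after normalization it is bounded by $Ce^{-cd_l}$.

For a real normalized eigenfunction $f$ of energy $E$, we have $(E-\varepsilon_i)\langle f|k_i\rangle=Uf(0)/\sqrt N$. No even level has $E=\varepsilon_i$, since $\alpha$ is not an integer. Therefore
\begin{equation}\label{exact}
Z_l(t)=i\sin q_il+\sum_nb_nf_n(l)e^{-i\omega_nt}+Z_l^{\rm b}(t),
\end{equation}
where the bound state gives $|Z_l^{\rm b}|\le Ce^{-cd_l}$, and
\begin{equation}\label{bn}
b_n=\frac{4\sin p_n\,\sin\pi a(p_n)}{N\,[1-\delta a'(p_n)]\,\omega_n}.
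\end{equation}

All frequencies are values of a single function. Let $P(x,\delta)$ solve $P=q_i+x+\delta[a(P)-\alpha]$. Then $p_n=P(\delta y_n,\delta)$ and
\begin{equation}\label{Gdef}
\omega_n=G(\delta y_n,\delta),\qquad G=\varepsilon(P)-\varepsilon_i .
\end{equation}
By the implicit function theorem, $G$ is analytic in $(x,\delta,q_i)$ for small $\delta$. It satisfies $G(0,\delta)=0$ and
\begin{align}\label{Gexp}
G(x,\delta)={}&\varepsilon(q_i+x)-\varepsilon_i\nonumber\\
&+\delta\,\varepsilon'(q_i+x)\,[a(q_i+x)-\alpha]+O(\delta^2),
\end{align}
an expansion which may be differentiated in $x$.

For $|n|\le M$ the $p_n$ stay in $[q_0/3,\pi-q_0/3]$, where $\partial_xG\ge c$. These \emph{near} levels thus obey $\omega_{n+1}-\omega_n\ge c\Delta$ and $|\omega_n|\ge c\delta|y_n|$. They also obey $\omega_n=\Delta y_n[1+O(\delta|y_n|)]$ and $p_n-q_i=O(\delta|y_n|)$. With $\sigma_n=a(p_n)-\alpha$, it follows that
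\begin{equation}\label{near}
|b_n-c_n|+|b_n\sigma_n|\le C/N\qquad(|n|\le M).
\end{equation}
All other even levels, the \emph{far} ones, have $|E-\varepsilon_i|\ge c$.

\subsection{Proof of Theorem 1}

We begin with the spatial norm. Since $\|(\hat H-\varepsilon_i)|k_i\rangle\|^2=U^2/N$, the total weight of the far levels is at most $C/N$.

For the near levels, the argument of the cosine in $f_n$ exceeds that in $\chi_n$ by $\sigma_nx_l$, where $x_l=\delta l-\pi\in[-\pi,\pi]$. Split both cosines into exponentials. Up to an $n$-independent factor of modulus $1/2$, each of the two parts of $b_nf_n-c_n\chi_n$ is
\begin{equation}\label{series}
e^{\pm i\delta nl}\Big[b_n-c_n+\sum_{j\ge1}\frac{(\pm ix_l)^j}{j!}\,b_n\sigma_n^j\Big].
\end{equation}
By (\ref{near}) and $|\sigma_n|\le1$, each $|b_n\sigma_n^j|$ is at most $C/N$. The waves $e^{\pm i\delta nl}$ are orthonormal in $\|\cdot\|_x$. Applying the triangle inequality in $j$, we get, for any numbers $|\zeta_n|\le2$,
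\begin{equation}\label{replace}
\Big\|\sum_{|n|\le M}\zeta_n(b_nf_n-c_n\chi_n)\Big\|_x\le\frac{Ce^\pi\sqrt M}{N}\le\frac C{\sqrt N}.
\end{equation}
The choice $\zeta_n=e^{-i\omega_nt}$ gives the first bound of the theorem. Since the $f_n$ are orthogonal, (\ref{fn}), (\ref{near}) and (\ref{replace}) also give
\begin{equation}\label{pars}
\Big\|\sum_{|n|\le M}\zeta_nc_n\chi_n\Big\|_x=\Big(\frac12\sum_{|n|\le M}|\zeta_n|^2c_n^2\Big)^{1/2}+O(N^{-1/2}).
\end{equation}

For the temporal norm we use a form of Gallagher's inequality \cite{gallagher}. Divide the frequency axis into bins of width $\Delta$, and let $S_j$ be the sum of $|A_n|$ over the $\omega_n$ in bin $j$. Then
\begin{equation}\label{sieve}
\Big\|\sum_nA_ne^{-i\omega_nt}\Big\|_t^2\le C\sum_jS_j^2 .
\end{equation}
To see this, majorize the indicator of $[t,t+T]$ by $(\pi^2/4)(\sin x/x)^2$, with $x=\pi(t'-t-T/2)/T$. The Fourier transform of this function is at most $\pi^2T/4$ in modulus and vanishes outside $[-\Delta,\Delta]$. Only equal or adjacent bins are coupled, and (\ref{sieve}) follows.

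We apply this to $Z-Y-Z^{\rm b}$, which occupies $O(N)$ bins. It suffices to show that $S_j\le C/N$. A bin contains $O(1)$ near levels, and each contributes $O(1/N)$ by (\ref{near}) and (\ref{series}). A far level in the band contributes at most $C\sin p_n/N$ by (\ref{bn}). Now $p_{n+1}-p_n\ge c\delta$, and the sine is concave on $[0,\pi]$. Hence
\begin{align}
\omega_{n+1}-\omega_n&=4\sin\frac{p_{n+1}+p_n}2\,\sin\frac{p_{n+1}-p_n}2\nonumber\\
&\ge c\delta\sin p_n .
\end{align}
The sum of $\sin p_n$ over one bin is therefore bounded, even at the band edges. This completes the proof.

\subsection{Proof of Theorem 2}

The Fourier series of $e^{i\pi\alpha-i\alpha x}$ on $(0,2\pi)$ gives
\begin{equation}\label{fourier}
\sum_{n\in\mathbb Z}c_ne^{iy_nx}=e^{i\pi\alpha(2\lfloor x/2\pi\rfloor+1)},\qquad x\notin2\pi\mathbb Z .
\end{equation}
Taking $x=\pm\delta l-\Delta t$, we recognize (\ref{zy}), away from the fronts, as
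\begin{equation}\label{Z0series}
Z^0_l(t)=i\sin q_il+\sum_{n\in\mathbb Z}c_n\chi_n(l)e^{-i\Delta y_nt}.
\end{equation}
Truncating (\ref{fourier}) at $|n|\le M$ causes an error of at most $C\min\{1,1/[M\operatorname{dist}(x,2\pi\mathbb Z)]\}$. The first bound is the uniform boundedness of the Fourier partial sums of a function of bounded variation. The second follows from summation by parts. The mean square of this error, over the ring or over a period, is $O(1/N)$.

Let $\eta_n=\omega_n-\Delta y_n$. Theorem 1 and (\ref{pars}) now yield
\begin{equation}\label{errsum}
\|Z-Z^0\|_x=\Big(2\sum_{|n|\le M}c_n^2\sin^2\frac{\eta_nt}2\Big)^{1/2}+O(N^{-1/2}).
\end{equation}
From (\ref{aprime}), (\ref{Gdef}) and (\ref{Gexp}), with $\beta=(\sin\theta)/\pi$,
\begin{align}\label{eta}
\eta_n={}&\delta^2(y_n^2-\beta y_n)\cos q_i-\frac v6\,\delta^3y_n^3\nonumber\\
&+O(\delta^3y_n^2+\delta^4y_n^4).
\end{align}
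Put $1/\Lambda=\delta(|t\cos q_i|^{1/2}+t^{1/3})$. For $|y_n|\le\Lambda$ we have $|\eta_nt|\le Cy_n^2/\Lambda^2$. These terms contribute at most $C/\Lambda$ to the sum in (\ref{errsum}). So do the others, because $c_n^2\le C/y_n^2$. This proves (\ref{upper}).

For the temporal norm, define $\Lambda$ with $t+T$ in place of $t$. For $|y_n|>\Lambda$, apply (\ref{sieve}) separately to the terms of (\ref{Y}) and of (\ref{Z0series}). For $|y_n|\le\Lambda$, expand $e^{-i\eta_nt'}-1$ in powers of $t'$. Bound $t'$ by $t+T$ in each term, and use the orthogonality of the $e^{-i\Delta y_nt'}$ over a period. Both parts have squared norm at most $C/\Lambda$.

In case (A), take instead $1/\Lambda=\delta|t\cos q_i|^{1/2}$ and put $x=y_n/\Lambda$. For $1\ll t\ll N^2$, both $\Lambda$ and $M/\Lambda$ diverge. By (\ref{eta}), $|\eta_nt|\le Cx^2$ for $|n|\le M$, and $|\eta_nt|\to x^2$ at fixed $x$. By dominated convergence, the bracket in (\ref{errsum}) is asymptotic to
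\begin{equation}
\frac{2R}{\pi^2\Lambda}\int_{-\infty}^\infty\frac{\sin^2(x^2/2)}{x^2}\,dx=\frac{2R}{\pi^2\Lambda}\sqrt{\frac\pi2}.
\end{equation}
This is much larger than $1/N$ and gives (\ref{sharpA}).

In case (B), $\cos q_i=O(\delta)$ and we take $1/\Lambda=\delta t^{1/3}$. Now $|\eta_nt|\le C|x|^3$ and $\eta_nt\to-x^3/3$. The integral is replaced by
\begin{equation}
\int_{-\infty}^\infty\frac{\sin^2(x^3/6)}{x^2}\,dx=\frac{3^{1/6}}2\,\Gamma(2/3),
\end{equation}
which gives (\ref{sharpB}). Both integrals are evaluated by one integration by parts.

The same formulas show that plateaus reappear at special times, as in the Talbot effect \cite{averbukh,berryklein}. In case (A), suppose that $\delta^2t\cos q_i/2\pi$ tends to a fraction $j/L$. For each fixed $n$, (\ref{eta}) gives
\begin{equation}
\eta_nt=\frac{2\pi j}L\big[n^2+(2\alpha-\beta)y_n-\alpha^2\big]+o(1).
\end{equation}
The periodic sequence $e^{-2\pi ijn^2/L}$ equals $\sum_{r=0}^{L-1}g_re^{-2\pi irn/L}$, with the Gauss sums $g_r=L^{-1}\sum_{n=0}^{L-1}e^{2\pi i(rn-jn^2)/L}$. Denote by a tilde the subtraction of $i\sin q_il$. Since the tails in $n$ are uniformly small by (\ref{pars}) and (\ref{sieve}), we obtain
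\begin{equation}\label{revival}
\tilde Z_l(t)=\sum_{r=0}^{L-1}g_re^{i\theta(r+j\alpha)/L}\,\tilde Z^0_l(t+t_r)+o(1),
\end{equation}
where $t_r=[r+j(2\alpha-\beta)]T/L$. This holds in $\|\cdot\|_x$, and also in $\|\cdot\|_t$ if $d_l\to\infty$. The right-hand side has at most $2L$ jumps per period.

\subsection{Proof of Theorem 3}

Convergence in law of phases is equivalent to convergence of their Fourier coefficients. Fix integers $z_n$, finitely many of them nonzero and not all zero, and put
\begin{equation}
\Omega=\sum_nz_n\omega_n,\qquad\mu_k=\sum_nz_nn^k .
\end{equation}
Let $j$ be the smallest $k\ge0$ with $\mu_k\ne0$. It exists because a Vandermonde matrix is invertible. Under $\mathcal L_m$, the mean of $\exp(i\sum_nz_n\varphi_n)$ is $1$ if $j>m$ and $0$ if $j\le m$. On the other hand,
\begin{equation}\label{char}
\frac1W\int_0^We^{i\Omega t}dt\to
\begin{cases}1,&\Omega W\to0,\\ 0,&|\Omega|W\to\infty.\end{cases}
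\end{equation}
We therefore only need the order of magnitude of $\Omega$.

Phase differences correspond to $j\ge1$. The sum $\sum_nz_ny_n^k$ then vanishes exactly for $k<j$, and equals $\mu_j$ for $k=j$. Taylor expansion of (\ref{Gdef}) in its first argument gives
\begin{equation}\label{Omega}
\Omega=\delta^j\Big[\frac{\mu_j}{j!}\,\varepsilon^{(j)}(q_i)+O(\delta)\Big].
\end{equation}
In case (A), no derivative of $\varepsilon$ vanishes at $q_*$. Hence $|\Omega|$ is of exact order $N^{-j}$, and (\ref{char}) tends to $1$ or $0$ according as $j>m$ or $j\le m$.

In case (B), the same order is found for odd $j$. For even $j\ge2$, put $e_j=(-1)^{j/2}$. Equation (\ref{Gexp}) with $q_i=\pi/2+\kappa\delta$ gives
\begin{align}
\partial_x^jG(0,\delta)&=2\delta\,[\lambda_j+e_j(\kappa-\alpha)]+O(\delta^2),\nonumber\\
\partial_x^{j+1}G(0,\delta)&=2e_j+O(\delta).
\end{align}
Since $\sum_nz_ny_n^{j+1}=\mu_{j+1}+(j+1)\alpha\mu_j$, the terms in $\alpha$ cancel, and
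\begin{equation}
\Omega=\frac{2\delta^{j+1}}{j!}\Big[\mu_j\lambda_j+e_j\Big(\kappa\mu_j+\frac{\mu_{j+1}}{j+1}\Big)+O(\delta)\Big].
\end{equation}
The leading term cannot vanish, as $\lambda_j$ is irrational and $\kappa$ is rational. Thus $|\Omega|$ is of exact order $N^{-j-1}$. For odd $m$ and $N^m\ll W\ll N^{m+2}$, the limit in (\ref{char}) is again $1$ precisely when $j>m$. In epoch $\infty$ it is always $0$, in both cases.

Finally, for $j=0$ we have $\Omega=\Delta(\mu_1+\alpha\mu_0)+O(\delta^2)$. If $a(q_*)$ is irrational, this is of exact order $1/N$, so (\ref{char}) tends to $0$ in every epoch. The theorem is proved.

It remains to examine the condition on (\ref{lambda}). By the Leibniz rule,
\begin{equation}
\pi\lambda_j=e_j\arctan(U/2)+\rho_j(U),
\end{equation}
where $\rho_j$ is a rational function with rational coefficients. So $\lambda_j$ is analytic and nonconstant on each half line, and is rational for only countably many $U$.

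Now let $U\ne0,\pm2$ be rational. We use two classical facts \cite{niven}. The tangent of a rational multiple of $\pi$ is rational only if it is $0$ or $\pm1$, and $e^z$ is transcendental for algebraic $z\neq0$. By the first, $a(\pi/2)$ is irrational. If $\lambda_j$ were rational, $e^{2i\rho_j}$ would be algebraic, and the second fact would force $\rho_j=0$. Then $a(\pi/2)=e_j\lambda_j$ would be rational, a contradiction. In particular, the values $U=1$ and $U=2.5$ used in ref.~\cite{zy2} are covered.

\subsection{Proof of Theorem 4 (i)}

Separating the two parities gives $P_{i,r}=|1\pm\psi_0|^2/4$, as in ref.~\cite{zy1}, and so $Q=|\psi_0|^2$. Here $\psi_0=\sum_f2|\langle f|k_i\rangle|^2e^{-i(E-\varepsilon_i)t}$, summed over the normalized even eigenfunctions. The weight of level $n$ is $b_n^2[1-\delta a'(p_n)]$, which tends to $c_n^2$. Both sets of weights are positive and sum to one, so they converge in $\ell^1$. As $Q$ depends only on phase differences, Theorem 3 gives convergence to $Q_m$. The moments converge too, because $0\le Q\le1$.

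Averaging over (\ref{poly}), we find
\begin{equation}\label{vino}
J_{k,m}\equiv\mathbb E\,Q_m^k=\sum\ \prod_{r=1}^kc_{n_r}^2c_{n'_r}^2,
\end{equation}
where the sum runs over the integer solutions of Vinogradov's system
\begin{equation}\label{pte}
\sum_{r=1}^kn_r^{\,j}=\sum_{r=1}^k(n'_r)^j,\qquad j=1,\dots,m .
\end{equation}
For $m=\infty$ only the trivial solutions remain, in which the $n'_r$ are a permutation of the $n_r$. Every term of (\ref{vino}) is positive. Hence $J_{k,m}$ is nonincreasing in $m$, and it drops whenever a solution is lost.

The integers $z_n=(-1)^n\binom{m+1}n$, $0\le n\le m+1$, have $\mu_0=\dots=\mu_m=0$ and $\mu_{m+1}\neq0$. Their positive and negative parts, read as multiplicities, solve (\ref{pte}) with $k=2^m$ but violate the next equation. Therefore $J_{2^m,m}>J_{2^m,m'}$ for all $m'>m$, and the laws are pairwise different.

For $m\ge k$, Newton's identities show that all solutions are trivial, so $J_{k,m}=J_{k,\infty}$. Nontrivial solutions with $m=k-1$ are the ideal solutions of the Prouhet--Tarry--Escott problem. They are known to exist for $2\le k\le10$ and for $k=12$ \cite{borwein,coppersmith}. For these $k$ we get $J_{k,k-1}>J_{k,\infty}$, which finishes part (i).

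The first drop can be made explicit. The autocorrelation of (\ref{fourier}) gives $Q_1=1-4Rx(1-x)$, with $x$ uniform on $[0,1]$. For $m\ge2$ the variance is $(\sum c_n^4)^2-\sum c_n^8$. Differentiating $\sum y_n^{-2}=\pi^2/\sin^2\pi\alpha$, we find
\begin{equation}
\sum c_n^4=1-\frac{2R}3,\quad
\sum c_n^8=1-\frac{4R}3+\frac{2R^2}5-\frac{4R^3}{315}.
\end{equation}
The mean of $Q_m$ is thus $1-2R/3$ in every epoch, while
\begin{equation}\label{var}
\operatorname{Var}Q_m=\begin{cases}4R^2/45,&m=1,\\ 2R^2/45+4R^3/315,&m\ge2.\end{cases}
\end{equation}

\subsection{Proof of Theorem 4 (ii)}

By Theorem 1 and (\ref{sieve}), keeping only $|n|\le K$ in (\ref{Y}) approximates $Z_l(t+sT)$ in $L^2[0,1]$. The squared error is at most $C/K+o(1)$, uniformly in $t$. For each retained term, $c_n\chi_n(l)\to B_n$ and $\omega_nT\to2\pi y_n$. Letting first $N$ and then $K$ tend to infinity, we obtain convergence in law to (\ref{trace}) in $L^2$. The modulus squared then converges in $L^1$. For $m=1$ the phases are linear in $n$, and (\ref{fourier}) shows that $\mathcal Z$ is a step function.

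For $m\ge2$, the only property of the phases we need is
\begin{equation}\label{four}
\mathbb E\,e^{i(\varphi_{n_1}+\varphi_{n_2}-\varphi_{n_3}-\varphi_{n_4})}=0
\end{equation}
unless $(n_3,n_4)$ is a permutation of $(n_1,n_2)$. This is the case $k=2$ of the argument above, familiar from Zygmund's $L^4$ estimate \cite{zygmund}. It involves only phase differences, so it holds whether or not $a(q_*)$ is rational.

We use (\ref{trace}) for all real $s$ and consider the increment
\begin{equation}
V_h(s)=\mathcal Z(s+h)-\mathcal Z(s)=\sum_nw_ne^{-i\varphi_n-2\pi iy_ns},
\end{equation}
where $w_n=B_n(e^{-2\pi iy_nh}-1)$ and $0<h\le1$. We claim that
\begin{equation}\label{wsums}
\sum_n|w_n|^2=Ah+O(h^2),\qquad\sum_n|w_n|^4\le Ch^3,
\end{equation}
with $A>0$. The second relation follows from $|w_n|\le C\min(h,1/|y_n|)$. For the first, note that the function $\sin^2(\pi yh)/y^2$ has integral $\pi^2h$ and total variation $O(h^2)$. If $2\xi$ is an integer, $B_n^2/c_n^2$ is a positive constant and $A=4RB_0^2/c_0^2$. Otherwise $B_n^2/c_n^2$ is $1/2$ plus an oscillating term with bounded partial sums, and summation by parts gives $A=2R$.

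By (\ref{four}) and (\ref{wsums}),
\begin{equation}
\mathbb E|V_h(s)|^4\le2\Big(\sum_n|w_n|^2\Big)^2\le Ch^2 .
\end{equation}
This bound implies, by Kolmogorov's continuity criterion \cite{kallenberg}, that $\mathcal Z$ has an almost surely continuous version. So there are no jumps.

To exclude plateaus, consider the periodic functions $|V_h|^2$ and $e^{4\pi i\alpha s}V_h^2$. Their Fourier coefficients are
\begin{align}
X_k&=\sum_nw_{n+k}w_n^*\,e^{-i(\varphi_{n+k}-\varphi_n)},\nonumber\\
X'_k&=\sum_nw_nw_{k-n}\,e^{-i(\varphi_n+\varphi_{k-n})}.
\end{align}
We have $X_0/h\to A$. By (\ref{four}) and the Cauchy--Schwarz inequality, all the other coefficients have mean square at most $2\sum|w_n|^4\le Ch^3$.

Let $h\to0$ along the sequence $2^{-r}$. By the Borel--Cantelli lemma, almost surely $X_k/h\to0$ for all $k\neq0$ and $X_k'/h\to0$ for all $k$. The total masses are bounded, so we have the weak limits
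\begin{equation}\label{weak}
h^{-1}|V_h|^2ds\to A\,ds,\qquad h^{-1}V_h^2\,ds\to0 .
\end{equation}
The second measure is dominated by the first, whose limit has no atoms. Both can therefore be restricted to any interval $I$. Now
\begin{align}
[\mathcal D(s+h)-\mathcal D(s)]^2={}&2\mathcal D|V_h|^2+2\operatorname{Re}(\mathcal Z^{*2}V_h^2)\nonumber\\
&+O(|V_h|^3),
\end{align}
and $V_h\to0$ uniformly by continuity. Hence, almost surely and for every $I$,
\begin{equation}\label{qv}
\frac1h\int_I[\mathcal D(s+h)-\mathcal D(s)]^2ds\to2A\int_I\mathcal D\,ds .
\end{equation}
The right-hand side is positive, since $\mathcal Z$ cannot vanish on an interval by (\ref{weak}). If the continuous function $\mathcal D$ had bounded variation in a neighbourhood of $I$, the left-hand side would tend to zero. So $\mathcal D$ has unbounded variation on every interval, and in particular it is nowhere locally constant. The proof is complete.

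\section{Experimental realization}

A ring of coupled optical waveguides \cite{longhi} was proposed in ref.~\cite{zy2} for observing the plateaus. Theorem 2 indicates how to choose its working point. The band centre is the best place to see the plateaus, since they last there for a number of round trips of order $N^2$. Their breakdown is best seen away from it. There the parameter $\delta^2t|\cos q_i|/2\pi$, which controls the revivals (\ref{revival}), reaches unity after $N|\tan q_i|/\pi$ round trips.

The simplest signature of the second epoch is (\ref{var}). It requires only the power in the two Bloch modes $\pm k_i$ as a function of the propagation distance. For a weak defect, the variance drops to about one half while the mean is unchanged. Each further epoch requires another factor of $N$ in length, and we do not expect the higher ones to be accessible in this way.

\section{Conclusions and discussions}

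We have followed the single-site quench of a Bloch state through all times, without replacing the lattice by a fictitious model. The plateau formula of Zhang and Yang is correct up to a time of order $N^2$, or $N^3$ at the band centre, and the leading term of its error is known exactly. The plateaus do not last forever. Apart from revivals at special times, they give way to a continuous but rough trace.

From the point of view of equilibration, the fluctuations never die out, as (\ref{var}) shows. Their distribution does settle, but only through infinitely many distinct stages. The random phase ensemble \cite{venuti,mark} is reached in the end, for the relative phases of the populated levels, and away from the band centre this needs no assumption on the spectrum. Yet no observation time polynomial in $N$ is long enough to reach it. The waiting time for an individual moment is decided by the Diophantine system (\ref{pte}).

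Some limitations should be stated. The error bounds are in mean square, over the ring or over a period, and they do not describe the pointwise shape of a front. The band edges are excluded. Theorems 3 and 4 do not cover wave vectors that approach $\pi/2$ more slowly than $1/N$, nor the countably many exceptional $U$ at the band centre. Extended defects, which also scatter the odd sector, remain to be treated.

\end{document}
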